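\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Large complex structure limits without toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
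Gross conjectured that every large complex structure limit of Calabi-Yau manifolds is birational to a toric degeneration. We disprove this. In every odd dimension $n\ge 3$ there is such a limit of projective manifolds with holonomy $\SU(n)$ which has neither a toric degeneration nor a Kulikov model, even after base change. In even dimensions $n\ge 4$ there are simply connected examples with terminal singularities. The same obstruction decides which maximal degenerations of free quotients of abelian varieties are toric. For the Calabi-Yau threefolds with dihedral holonomy none of them is.
\end{abstract}

\maketitle

\section*{Introduction}

Varieties with trivial canonical class are hard to write down, while unions of toric varieties are given by combinatorial data. It is therefore natural to look for the former among the smoothings of the latter. For Stanley-Reisner schemes this was proposed by Altmann and Christophersen in \cite{AC}. Christophersen carried it out in \cite{Chr} for the equivelar triangulations of the torus, and interpreted the base of the resulting family as a germ of the moduli space of abelian surfaces at a deepest boundary point. His one parameter smoothings have toric total space at the coordinate points. They are thus \emph{toric degenerations}, the objects from which Gross and Siebert construct mirror families in \cite{GS06}.

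The basic question about this method is whether it reaches every deepest boundary point. Gross and Siebert suggested in \cite{GS03} that it does, and Gross made this precise in \cite[Conjecture 7.12]{Gro09}: \emph{every large complex structure limit degeneration, in the sense of Morrison, is birationally equivalent to a toric degeneration.} He notes that this holds for K3 surfaces. Toric degenerations also exist for abelian varieties by Mumford's construction, and for complete intersections in toric varieties by \cite{Gro05}.

We show that the conjecture is false. The smallest counterexample is a projective threefold with holonomy $\SU(3)$, fundamental group $\Z_2$ and Hodge numbers $h^{1,1}=27$, $h^{2,1}=3$. There are similar manifolds in every odd dimension, and simply connected varieties with isolated terminal singularities in every even dimension $n\ge4$ (Theorem~\ref{main}). The failure occurs along every arc through the boundary point, persists after every base change, and is not cured by allowing non-projective models. The same families have no semistable model with trivial canonical bundle. So the theorem of Kulikov, Persson and Pinkham (\cite{Kul}, \cite{PP}) does not extend to Calabi-Yau threefolds, even at a large complex structure limit.

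The obstruction is a birational invariant which we call a twist. It compares an unramified cover of the general fiber with the poles of the volume form. In Section~\ref{analysis} we prove that toric degenerations have no twists. In Section~\ref{quot} we produce twists from torsion in crystallographic groups, and obtain a necessary and sufficient criterion for free quotients of abelian varieties. Section~\ref{moduli} verifies Morrison's conditions for the counterexamples. The last section looks more closely at dimension three. There we also find threefolds with finite holonomy for which \emph{no} maximal degeneration is toric.

The closest earlier negative results concern other classes of varieties. Kaloghiros found maximal log Calabi-Yau pairs without toric model (\cite{Kal}), and Kulikov's theorem is known to fail for Enriques surfaces (see \cite{Mor81}). The divisors we use are the divisorial points of the essential skeleton of Kontsevich and Soibelman (see \cite{MN}). Koll\'ar and Xu compared covers of a Calabi-Yau pair with covers of its dual complex in \cite{KX}, and Goto and Odaka described degenerating quotients of abelian varieties by crystallographic groups in \cite{GO}. The varieties themselves come from known constructions (\cite{CH}, \cite{DW}, \cite{OS}).

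The argument needs a nontrivial cover of the smooth locus. It leaves open whether the conjecture holds when the fibers are assumed to be both smooth and simply connected.

We work with complex spaces. Throughout, $D$ is a disk with coordinate $t$ which may be shrunk without mention, $D^*=D\setminus\{0\}$, and $K$ is the field of meromorphic germs at $0\in D$.

\section{Preliminaries}

\subsection{Degenerations}\label{degen}
A \emph{degeneration} is a proper flat map $\cX\to D$ with connected fibers $X_t$, where $\cX$ is normal and irreducible. Two degenerations are \emph{birational} if they are bimeromorphic over $D$. A \emph{base change} is the normalized pull back along $t\mapsto t^m$. By a \emph{stratum} of a toric variety we mean an orbit closure.

\begin{definition}\label{toric}
Let $\nu\colon\widetilde X_0\to X_0$ be the normalization. We call $\cX$ a \emph{toric degeneration} if the following hold.
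\begin{enumerate}
\item[(i)] The fiber $X_0$ is reduced and Gorenstein, and $\nu$ is unramified.
\item[(ii)] The space $\widetilde X_0$ is a disjoint union of complete toric varieties, and the conductor $C\subset\widetilde X_0$ is the reduced toric boundary.
\item[(iii)] At the image of each torus fixed point of $\widetilde X_0$, the pair $(\cX,X_0)$ is isomorphic to the germ of an affine toric variety with its boundary at the torus fixed point.
\end{enumerate}
\end{definition}

These conditions are part of \cite[Definition 4.1]{GS06}, so our non-existence results apply to toric degenerations as defined there. The Stanley-Reisner scheme of a closed combinatorial manifold satisfies (i) and (ii).

We call $\cX$ a \emph{normal crossing minimal model} if it is smooth, $(X_0)_{\mathrm{red}}$ has simple normal crossings and $\omega_{\cX}((X_0)_{\mathrm{red}})$ is trivial. A Kulikov model is the case where $X_0$ is reduced. By toroidal resolution (\cite{KKMS}), every toroidal degeneration with trivial log canonical sheaf is birational to a normal crossing minimal model.

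\begin{lemma}\label{bc}
If a degeneration is birational to a toric degeneration, or to a normal crossing minimal model, then so is each of its base changes.
\end{lemma}
\begin{proof}
The pull back of a toric degeneration has the same central fiber. It is Gorenstein and regular in codimension one, hence normal, and a base change of a toric germ is toric. A base change of a normal crossing minimal model is toroidal with trivial log canonical sheaf.
\end{proof}

\subsection{Large complex structure limits}
We recall the definition in \cite{Mor93}. Consider a projective family of Calabi-Yau $n$-folds over $(D^*)^r$ whose Kodaira-Spencer map is everywhere an isomorphism. Assume that the monodromies on $H^n$ around the coordinate hyperplanes are unipotent, with logarithms $N_1,\dots,N_r$. Let $W_0\subseteq\dots\subseteq W_{2n}$ be the weight filtration of $\sum a_jN_j$, where all $a_j>0$.

The origin is a \emph{large complex structure limit} if $\dim W_0=\dim W_1=1$, $\dim W_2=r+1$, and the matrix $(m_{ij})$ defined by
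$$N_jg_i=m_{ij}\,g_0,\qquad 1\le i,j\le r,$$
is invertible. Here $g_0,\dots,g_r$ is a $\Q$-basis of $W_2$ with $g_0\in W_0$. The associated degenerations are obtained by pulling back along \emph{arcs}, that is, holomorphic maps $(D,0)\to(D^r,0)$ which take $D^*$ into $(D^*)^r$.

\subsection{Forms and divisors}
A \emph{divisor over} a normal space is a prime divisor on a normal proper modification of it. A nonzero meromorphic form $\Omega$ of top degree has an order $\ord_P\Omega$ along each such divisor $P$. We call $P$ \emph{polar} if $\ord_P\Omega=-1$. In this case the residue $\Omega_P$ is a meromorphic form of top degree on $P$.

A \emph{cover} is a finite surjective map of normal spaces of the same pure dimension. It induces a cover of every normal modification by normalized pull back, so it makes sense to ask whether it is unramified along $P$. If $P'$ lies above $P$ with ramification index $e$, then
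\begin{equation}\label{hurwitz}
\ord_{P'}\Omega+1=e\,(\ord_P\Omega+1).
\end{equation}
We often use purity: a cover of a manifold which is unramified in codimension one is \'etale.

The invariant form of a toric variety has order at least $-1$ along every divisor over it. Its polar divisors are exactly the toric divisors $D_e$ given by the primitive lattice vectors $e$ in the support of the fan. The same holds over an open subset. In particular, for a simple normal crossing pair, each polar divisor of a generator of the log canonical sheaf is obtained by repeatedly blowing up strata. See \cite[Sections 2.3 and 2.4]{KM} for this and for log canonical pairs.

We need Kawakita's inversion of adjunction (\cite{Kaw}). For complex spaces it is \cite[Theorem 1.1]{Fuj}.

\begin{theorem}\label{ia}
Let $\cX$ be normal, $S$ a reduced divisor and $B$ an effective $\Q$-divisor having no component in common with $S$. Assume $K_{\cX}+S+B$ is $\Q$-Cartier, and write its pull back to the normalization of $S$ as $K_{\widetilde S}+\widetilde B$ by adjunction. Then $(\cX,S+B)$ is log canonical near $S$ if and only if $(\widetilde S,\widetilde B)$ is log canonical.
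\end{theorem}

\section{Overview}\label{overview}

Fix $n\ge3$ and $1\le k\le n-1$. For $p=(p_1,\dots,p_n)\in(D^*)^n$ set
$$E_i=\C^*/p_i^{2\Z},\qquad A_p=E_1\times\dots\times E_n .$$
Let $G\simeq\Z_2^{n-1}$ act on $A_p$ by inverting an even number of coordinates. Define a translation of order two by
\begin{equation}\label{s}
s(z_1,\dots,z_n)=(p_1z_1,\dots,p_kz_k,\,-z_{k+1},\dots,-z_n).
\end{equation}
The quotient $A_p/G$ has a crepant resolution $Y_p$ on which $s$ acts. We recall it in Section~\ref{moduli}. Set $X_p=Y_p/\langle s\rangle$.

\begin{theorem}\label{main}
The family $X_p$ has the following properties.
\begin{enumerate}
\item[(i)] For odd $n$, $X_p$ is a projective manifold with holonomy $\SU(n)$ and fundamental group $\Z_2$. For even $n$ it is a simply connected projective variety with trivial canonical sheaf, whose only singularities are terminal points $\C^n/\pm1$.
\item[(ii)] The point $p=0$ is a large complex structure limit.
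\item[(iii)] Let $\cX\to D$ be the degeneration given by any arc through $p=0$. No base change of $\cX$ is birational to a toric degeneration or to a normal crossing minimal model.
\end{enumerate}
\end{theorem}

To prove (iii) we need an invariant of the birational class. Call a nonzero meromorphic top form on a degeneration \emph{logarithmic} if its order is at least $-1$ along all divisors lying over $t=0$, and at least $0$ along all other divisors. We call these other divisors \emph{horizontal}.

\begin{definition}\label{twist}
A \emph{twist} on $\cX$ consists of a logarithmic form $\Omega$, a polar divisor $F$ of $\Omega$ and a cover $\pi\colon\cY\to\cX$, subject to three conditions.
\begin{enumerate}
\item[(a)] The cover $\pi$ is unramified along every horizontal divisor $P$ with $\ord_P\Omega=0$.
\item[(b)] It is unramified along $F$, and the induced cover $\widetilde F\to F$ is unramified along every polar divisor of $\Omega_F$.
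\item[(c)] The cover $\widetilde F\to F$ is nontrivial, i.e.\ some component of $\widetilde F$ has degree greater than one over $F$.
\end{enumerate}
\end{definition}

A twist passes to every birational model. We shall see that on a toric degeneration (a) and (b) force $\widetilde F\to F$ to be trivial. On the other hand, after base change $Y_p\to X_p$ is part of a twist. The reason is that both kinds of points of order two occur in \eqref{s}: in the limit, multiplication by $p_i$ moves the components of the degenerate elliptic curve, while multiplication by $-1$ preserves them.

\section{Analysis}\label{analysis}

\subsection{The polar divisors of a toric degeneration}
Definition~\ref{toric} describes the total space only at finitely many points. The next lemma shows that this is enough to see all polar divisors.

\begin{lemma}\label{centers}
Let $\cX$ be a toric degeneration and $\Omega$ a logarithmic form with a polar divisor $F$. Then $\Omega$ generates $\omega_{\cX}(X_0)$, and the center of $F$ on $\cX$ is the image of a stratum of $\widetilde X_0$.
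\end{lemma}
\begin{proof}
Since $X_0$ is Gorenstein, so is $\cX$. By adjunction and duality the line bundle $\omega_{\cX}(X_0)$ pulls back to $\omega_{\widetilde X_0}(C)$, which is trivial. The form $\Omega$ is a section of $\omega_{\cX}(X_0)$. Write $\Omega=t^l\Omega'$, where $l\ge0$ and $\Omega'$ is a section not vanishing identically on $X_0$. On each component of $\widetilde X_0$ the section $\Omega'$ vanishes either everywhere or nowhere. As $X_0$ is connected, $\Omega'$ is a generator.

The pair $(\widetilde X_0,C)$ is log canonical, so $(\cX,X_0)$ is log canonical by Theorem~\ref{ia}. Thus $\ord_F\Omega'\ge-1$. It follows that $l=0$ and that $F$ has discrepancy $-1$.

Let $S$ be the center of $F$ and assume it is not the image of a stratum. Choose $y\in S$ outside the finitely many images of strata contained in $S$. A general holomorphic germ $g$ at $y$ which vanishes on $S$ does not vanish identically on any stratum at any point of $\nu^{-1}(y)$. The strata are the only log canonical centers of $(\widetilde X_0,C)$, so $(\widetilde X_0,C+\varepsilon\divi g)$ is log canonical near $\nu^{-1}(y)$ for small rational $\varepsilon>0$. By Theorem~\ref{ia}, $(\cX,X_0+\varepsilon\divi g)$ is log canonical near $y$. But for this pair $F$ has discrepancy $-1-\varepsilon\ord_Fg<-1$, a contradiction.
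\end{proof}

We will apply condition (b) to divisors which are only defined locally. This is justified as follows.

\begin{lemma}\label{local}
Assume $(\Omega,F,\pi)$ satisfies \textup{(b)}. Let $\varphi\colon M\dashrightarrow F$ be a meromorphic map from a normal space which is generically a local isomorphism. If $\varphi^*\Omega_F$ has a pole along a prime divisor $P\subset M$, then the pull back of $\widetilde F\to F$ is unramified along $P$.
\end{lemma}
\begin{proof}
Pass to a smooth model of $\cX$ containing $F$ on which the divisor of $\Omega$ and the branch divisor of $\pi$ together have simple normal crossings. Then $F$ is smooth and $\Omega_F$ has simple poles. By (b) the branch divisor $B$ of $\widetilde F\to F$ has no component among these poles. Near a point of $B$ we may therefore write
$$\Omega_F=w_1h\,\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_n}{w_n},$$
where $h$ is holomorphic and $w_1$ defines any chosen branch of $B$. The map $\varphi$ is holomorphic at a general point of $P$, and the pull back of the wedge product has at most a simple pole there. So $\varphi^*w_1$ does not vanish on $P$, and $\varphi(P)\not\subset B$.
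\end{proof}

\subsection{Absence of twists}

\begin{theorem}\label{notwist}
A toric degeneration has no twist.
\end{theorem}
\begin{proof}
Assume $(\Omega,F,\pi)$ satisfies (a) and (b). We show that $\widetilde F\to F$ is trivial. By Lemma~\ref{centers} and (a), $\pi$ is unramified along every prime divisor of $\cX$ not contained in $X_0$. Moreover the center of $F$ is $S=\nu(S')$, where $S'$ is a stratum in a component $V$ of $\widetilde X_0$. Choose a torus fixed point $x'\in S'$ and set $x=\nu(x')$.

We first claim that $\pi$ is trivial near $x$. Identify $(\cX,x)$ with the toric germ given by a full dimensional cone $\sigma$ in a lattice $L$. Take a neighborhood $U$ on which the generating monomials are bounded by a small constant. Then $U\setminus X_0$ is the product of a compact torus and a convex set, and has fundamental group $L$. By purity $\pi$ is \'etale over it. So it is given by an action $\mu$ of $L$ on a finite set.

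On $U$ the form $\Omega$ is a unit times the invariant form. A branch of $F$ over $U$ is therefore a toric divisor $D_e$, with $e\in\sigma\cap L$ primitive. The vector $e$ is the class of a small loop around $D_e$, so $\mu(e)=1$ by (b). Over $U$ the open orbit of $D_e$ has fundamental group $L/\Z e$, and $\widetilde F\to F$ restricts to the cover given by $\mu$.

Now let $e'\in\sigma\cap L$ be independent of $e$. The ray through the image of $e'$ in $L/\Z e$ defines a toric divisor on a toric modification of $D_e$, and $\Omega_F$ has a pole along it. By Lemma~\ref{local} the primitive vector on this ray acts trivially. Hence $\mu(e')=1$. Since $\sigma\cap L$ generates $L$, the action $\mu$ is trivial. As $\cY$ is normal, $\pi^{-1}(U)$ is a disjoint union of copies of $U$. This proves the claim.

Next let $\cX^\circ\subset\cX$ be the largest open set over which $\pi$ is \'etale. Its complement is analytic and it contains $x$. Thus $V^\circ=V\cap\nu^{-1}(\cX^\circ)$ is a Zariski open neighborhood of $x'$ in $V$. In particular $\pi$ is unramified along $\nu(V)$. Let $T\subset V$ be the open torus. It is disjoint from the conductor, so $X_0$, and hence $\cX$, is smooth along $\nu(T)$. By purity $T\subset V^\circ$. The group $\pi_1(T)$ is generated by loops arbitrarily close to $x'$, and it maps onto $\pi_1(V^\circ)$ because $V^\circ$ is normal. By the claim, the pull back of $\pi$ to $V^\circ$ is trivial. So is its restriction to the dense open subset $S'\cap V^\circ$ of $S'$.

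Finally, $S'\to S$ is birational. Indeed $\nu$ is unramified, so the map from $S'$ to the normalization of $S$ is finite and \'etale. Its degree divides $\chi(\cO_{S'})=1$. We conclude that $\pi$ is \'etale and trivial over a dense Zariski open subset of $S$. Since $F$ dominates $S$, the cover $\widetilde F\to F$ is generically the pull back of this trivial cover.
\end{proof}

\begin{proposition}\label{nokul}
A normal crossing minimal model has no twist with $F$ unirational.
\end{proposition}
\begin{proof}
Assume $(\Omega,F,\pi)$ satisfies (a) and (b). The form $\Omega$ is a section of the trivial bundle $\omega_{\cX}((X_0)_{\mathrm{red}})$, so it is a power of $t$ times a generator. It has a polar divisor, so it is itself a generator. Blowing up a stratum of the central fiber gives another normal crossing minimal model. We may thus assume that $F$ is a component of $X_0$.

Let $\partial F$ be the intersection of $F$ with the other components. This is the divisor of poles of $\Omega_F$. By (a), (b) and purity, $\pi$ is \'etale along $F\setminus\partial F$. By (b) the cover $\widetilde F\to F$ is also unramified along $\partial F$, so it is \'etale. A smooth compact unirational variety is simply connected (\cite{Ser}), hence (c) fails.
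\end{proof}

\section{Quotients of Mumford degenerations}\label{quot}

Let $N=\Z^n$ and $T=N\otimes\C^*$. Taking orders of vanishing defines a homomorphism
$$T(K)\rtimes\SL(N)\to N\rtimes\SL(N).$$
Call a subgroup $\Gamma$ of the left hand side \emph{admissible} if it maps isomorphically onto a crystallographic group, that is, a group acting properly and cocompactly on $N_\R$. Let $\Lambda=\Gamma\cap T(K)$. It has finite index in $\Gamma$, and $(T\times D^*)/\Lambda$ is a family of compact complex tori. We assume it is a projective family, as it is in all our examples.

Mumford's construction compactifies it (\cite{Mum}; see \cite{EGS} for the analytic version). Choose a $\Gamma$ invariant Euclidean metric on $N_\R$ and take the Delaunay decomposition with vertex set $N$. The cones over its cells form a fan in $N_\R\times\R$. Let $\cM\to D$ be the part over $D$ of the associated toric variety. Its central fiber is reduced, with one complete toric component $V_v$ for each $v\in N$. The group $\Gamma$ acts properly on $\cM$, and
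$$\cX_\Gamma=\cM/\Gamma\to D$$
is a degeneration. The form
$$\Omega=\frac{dt}{t}\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}$$
is $\Gamma$ invariant. By \eqref{hurwitz} it descends to a logarithmic form on $\cX_\Gamma$. Up to birational equivalence, a base change of degree $m$ amounts to substituting $t^m$ for $t$ in $\Gamma$. This multiplies the translation parts of the action on $N_\R$ by $m$.

\begin{proposition}\label{crit}
Let $\Gamma$ be admissible and $\Gamma'\subset\Gamma$ a normal subgroup of finite index. Assume that $\pi\colon\cM/\Gamma'\to\cX_\Gamma$ satisfies condition \textup{(a)} of Definition~\ref{twist}, and that some $\gamma\in\Gamma\setminus\Gamma'$ has a fixed point in $N_\R$. Then no base change of $\cX_\Gamma$ is birational to a toric degeneration or to a normal crossing minimal model.
\end{proposition}
\begin{proof}
By Lemma~\ref{bc} we are free to make a further base change. This preserves (a), being \'etale over $D^*$. The fixed locus of $\gamma$ is a rational affine subspace, so we may assume that $\gamma$ fixes some $v\in N$. Let $F$ be the image of $V=V_v$ in $\cX_\Gamma$. We show that $(\Omega,F,\pi)$ is a twist.

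The stabilizer $\Gamma_v$ is finite. Since $\Gamma$ acts faithfully on $N_\R$, an element of $\Gamma_v$ is determined by its linear part in $\SL(N)$. It acts on the torus of $V$ as this linear part followed by a translation. In particular $\Gamma_v$ acts faithfully on $V$. Hence $\cM\to\cX_\Gamma$ is unramified along $F$, and $F$ is polar. The normalization of $F$ is $V/\Gamma_v$, so $F$ is unirational. Each component of $\widetilde F$ is isomorphic over $F$ to $V/(\Gamma_v\cap\Gamma')$. Its degree is greater than one because $\gamma\notin\Gamma'$. This is (c).

For (b) it suffices to show that $V\to V/\Gamma_v$ is unramified along the polar divisors of $\Omega_F$. The pull back of $\Omega_F$ is the invariant form on $V$. By \eqref{hurwitz}, a divisor above a polar divisor is thus a toric divisor $D_e$ over $V$, with $e\in N$ primitive. An element of its inertia group fixes $D_e$ pointwise. Its linear part then fixes $e$ and acts trivially on $N/\Z e$. A unipotent matrix of finite order is the identity, so the inertia group is trivial.

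The result now follows from Theorem~\ref{notwist} and Proposition~\ref{nokul}.
\end{proof}

For free quotients of abelian varieties there is no other obstruction.

\begin{theorem}\label{flat}
Let $\Gamma$ be admissible and assume it acts freely on $T\times D^*$. The following are equivalent.
\begin{enumerate}
\item[(i)] The group $\Gamma$ is torsion free.
\item[(ii)] Some base change of $\cX_\Gamma$ is birational to a toric degeneration.
\item[(iii)] Some base change of $\cX_\Gamma$ is birational to a normal crossing minimal model.
\end{enumerate}
\end{theorem}
\begin{proof}
The cover $\cM/\Lambda\to\cX_\Gamma$ is \'etale over $D^*$, so it satisfies (a). A nontrivial element of finite order lies outside $\Lambda$ and has a fixed point in $N_\R$. By Proposition~\ref{crit}, each of (ii) and (iii) implies (i).

If $\Gamma$ is torsion free, then the cells of the decomposition have trivial stabilizers and $\Gamma$ acts freely on $\cM$. So $\cX_\Gamma$ is everywhere toroidal, $\Omega$ trivializes its log canonical sheaf, and the normalization of its central fiber is the disjoint union of the $V_v$ for $v\in N/\Gamma$. It is therefore a toric degeneration, also in the sense of \cite{GS06}. A toroidal resolution gives (iii).
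\end{proof}

\section{Moduli}\label{moduli}

We return to the family in Section~\ref{overview}. The resolution of $A_p/G$ we use is the iterated Borcea-Voisin construction of Cynk and Hulek (\cite{CH}).

Start with $Y_1=E_1$ and its inversion $\iota_1$. Assume $Y_m$ is smooth and has an involution $\iota_m$ whose fixed locus $R_m$ is a smooth divisor. Write $E=E_{m+1}$, with inversion $-1$. Blow up $Y_m\times E$ along $R_m\times E[2]$, and let $Y_{m+1}$ be the quotient by $(\iota_m,-1)$. It is smooth. Let $\iota_{m+1}$ be induced by $(\iota_m,1)$. Its fixed locus is the image of the strict transforms of $R_m\times E$ and $Y_m\times E[2]$, so
\begin{equation}\label{R}
R_{m+1}\simeq(R_m\times\mathbb{P}^1)\sqcup\bigl(Y_m/\iota_m\times E[2]\bigr).
\end{equation}
If $Y_m$ has a nowhere vanishing top form which changes sign under $\iota_m$, then the same holds for $Y_{m+1}$. Indeed the product form is invariant, and on the blow up it vanishes simply along the ramification divisor.

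Set $Y_p=Y_n$. This is a projective crepant resolution of $A_p/G$, and an isomorphism where no coordinate is $2$-torsion. Translations by $2$-torsion points commute with the involutions and preserve the centers, so $s$ acts on $Y_p$. The construction works in the family over $(D^*)^n$. Along an arc it is algebraic over $K$, and so defines a projective degeneration $\cX$, unique up to birational equivalence.

\begin{lemma}\label{coh}
There is an isomorphism of variations of Hodge structure
$$H^*(Y_p,\Q)\simeq\bigl(H^1(E_1)\otimes\dots\otimes H^1(E_n)\bigr)\oplus H^+ ,$$
where $H^+$ is constant and has only classes of type $(j,j)$. The involution $s$ preserves both summands and is trivial on the first.
\end{lemma}
\begin{proof}
Let $H_m^\pm$ be the eigenspaces of $\iota_m$ on $H^*(Y_m,\Q)$. The K\"unneth and blow up formulas give
$$H^-_{m+1}=H^-_m\otimes H^1(E),\qquad
H^+_{m+1}=\bigl(H^+_m\otimes H^{\mathrm{even}}(E)\bigr)\oplus H^{*-2}(R_m\times E[2])(-1).$$
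The $2$-torsion points $\pm1,\pm p_i$ of $E_i$ are single valued over $(D^*)^n$. By \eqref{R} and induction, $H^+_m$ and $H^*(R_m)$ are constant and have only classes of type $(j,j)$. Finally $s$ commutes with $\iota_n$, and translations act trivially on $H^1(E_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The group $\pi_1(A_p)\rtimes G$ acts on $\C^n$. It is generated by the elements which change the sign of two coordinates and translate only in those two. These have fixed points, so $A_p/G$ is simply connected by \cite{Arm}. Resolving quotient singularities does not change the fundamental group (\cite[Theorem 7.8]{Kol}), so $Y_p$ is simply connected. By Lemma~\ref{coh} it has no holomorphic $j$-forms for $0<j<n$. Its holonomy is therefore $\SU(n)$ (\cite{Bea}). The involution $s$ preserves the volume form.

A fixed point of $s$ on $A_p/G$ comes from a solution of $s(z)=g(z)$ with $g\in G$. Since $s$ moves every coordinate, $g$ must invert all of them. For odd $n$ there is no such $g$. Then $s$ acts freely on $Y_p$, and the statement follows.

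For even $n$ there is a finite nonempty set of solutions, and none of their coordinates is $2$-torsion. So $s$ has isolated fixed points on $Y_p$, and the quotient has singularities $\C^n/\pm1$. These are Gorenstein and terminal since $n\ge4$ is even. By \cite{Arm} again, $X_p$ is simply connected.

(ii) The tangent space to the deformations of $X_p$ is the $s$ invariant part of $H^1(Y_p,\Theta)\simeq H^{n-1,1}(Y_p)$. For even $n$ this uses the rigidity of the singular points (\cite{Sch}). As $n\ge3$, Lemma~\ref{coh} shows that $H^{n-1,1}$ lies in the tensor product and has dimension $n$. It is spanned by the derivatives of the volume form with respect to $p_1,\dots,p_n$, taken modulo $H^{n,0}$. So the Kodaira-Spencer map is an isomorphism.

Choose a basis $\alpha_i,\beta_i$ of $H^1(E_i,\Q)$ in which the logarithm of the monodromy is $\beta_i\mapsto\alpha_i\mapsto0$. Then $N_i$ acts in this way on the $i$-th tensor factor, and as zero on $H^+$. The part of $H^+$ in degree $n$ has weight $n>2$. Thus $W_0=W_1$ is spanned by $g_0=\alpha_1\otimes\dots\otimes\alpha_n$, and $W_2$ is spanned by $g_0$ and the
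$$g_i=\alpha_1\otimes\dots\otimes\beta_i\otimes\dots\otimes\alpha_n .$$
We have $N_jg_i=\delta_{ij}\,g_0$, as required.

(iii) An arc is given by nonzero functions $p_i(t)$ of order $a_i>0$. Let $\Gamma'\subset T(K)\rtimes\SL(N)$ be generated by $G$ and the translations $z_i\mapsto p_i^2z_i$. Let $\Gamma$ be generated by $\Gamma'$ and the map \eqref{s}, so that $\Gamma'$ has index two. A translation in $\Gamma\setminus\Gamma'$ shifts the first coordinate of $N_\R$ by an odd multiple of $a_1$, because $k\ge1$. It follows that $\Gamma$ is admissible. By construction $\cX$ is birational to $\cX_\Gamma$, and $Y_p\to X_p$ corresponds to $\cM/\Gamma'\to\cX_\Gamma$.

We check (a). For odd $n$ the cover $Y_p\to X_p$ is \'etale and there is nothing to prove. For even $n$ let $P$ be a horizontal divisor along which the cover ramifies, and let $P'$ lie above it. Over $D^*$ the total space of the $Y_p$ is smooth, $\Omega$ is holomorphic on it, and the center of $P'$ lies in the fixed locus of $s$. This locus has codimension $n$, so $\ord_{P'}\Omega+1\ge n\ge4$. By \eqref{hurwitz} we get $\ord_P\Omega\ge1$. Thus (a) holds.

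Let $g\in G$ invert $z_1,\dots,z_k$, and also $z_n$ if $k$ is odd. This is possible because $k<n$. Then $\gamma=sg$ lies in $\Gamma\setminus\Gamma'$. It acts on $N_\R$ by $v_i\mapsto a_i-v_i$ for $i\le k$ and by $v_i\mapsto\pm v_i$ for $i>k$. So it fixes the point
$$\bigl(a_1/2,\dots,a_k/2,\,0,\dots,0\bigr),$$
and Proposition~\ref{crit} applies.
\end{proof}

\section{Two threefolds}

\subsection{The threefold with Hodge numbers $(27,3)$}
For $n=3$ the manifold $X_p$ is number (1-1) in the table of Donagi and Wendland (\cite{DW}), where its Hodge numbers are computed. Take $k=2$ and the arc $p_1=p_2=p_3=t^2$. The stabilizer of $v=(1,1,1)$ is generated by $\gamma$. In the coordinates $w_i=z_i/t$ the twist is the double cover
$$(\mathbb{P}^1)^3\to F=(\mathbb{P}^1)^3/\gamma,\qquad \gamma(w_1,w_2,w_3)=(w_1^{-1},w_2^{-1},-w_3).$$
It is branched only at the eight points with $w_1,w_2=\pm1$ and $w_3\in\{0,\infty\}$. None of these is the center of a polar divisor.

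The topology of the skeleton $N_\R/\Gamma$ does not show the obstruction. The space $N_\R/\Gamma'$ is the double of a cube, and $s$ acts on both copies as a half turn. So $N_\R/\Gamma'\to N_\R/\Gamma$ is the double cover $S^3\to S^3$ branched along an unknotted circle, and the skeleton is a sphere. The point is that this \emph{branched} cover comes from the \emph{unbranched} cover $Y_p\to X_p$. Over the circle, $\gamma$ acts freely on the fibers of the torus fibration, which therefore has double fibers there.

\subsection{The dihedral threefold}
Let $D_4$ be the dihedral group of order $8$. There are projective threefolds $A/D_4$, where $D_4$ acts on an abelian threefold $A$ freely and without translations. They have trivial canonical bundle and $h^{1,0}=h^{2,0}=0$ (\cite{OS}). By \cite{CD} a complete family is obtained with $A$ a quotient of $E\times E\times E'$ by a point of order two, for arbitrary elliptic curves $E$ and $E'$. The linear action is the sum of the standard representation and its determinant. Taking invariants in $\bigwedge^3H^1(A)$ gives
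$$H^3(A/D_4,\Q)\simeq\Sym^2H^1(E)\otimes H^1(E').$$
As in the proof of Theorem~\ref{main}(ii), letting both curves degenerate gives a large complex structure limit. Here the conjecture fails at every such point of the moduli space.

\begin{theorem}
Let $\cX\to D$ be a projective degeneration which is smooth over $D^*$ with fibers of the form $A/D_4$, and assume its monodromy on $H^3$ is maximally unipotent. Then no base change of $\cX$ is birational to a toric degeneration or to a normal crossing minimal model.
\end{theorem}
\begin{proof}
The cover $A_t\to X_t$ corresponds to the translation subgroup of $\pi_1(X_t)$, which is characteristic. After base change the $A_t$ therefore form an abelian variety over $K$ with an action of $D_4$ and with unipotent monodromy. The logarithm of the monodromy has square zero on $H^1(A_t)$ and nonzero cube on $H^3(X_t)\subset\bigwedge^3H^1(A_t)$. So it has rank $3$ on $H^1(A_t)$, and the abelian variety is totally degenerate.

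By uniformization it is $T/\Lambda$, where $\Lambda\subset T(K)$ maps isomorphically onto a sublattice of finite index in $N$ (see \cite{FC} and \cite[Lemma 2.6]{GO}). Its automorphisms lift to $T$. The lifts of the elements of $D_4$ form a group $\Gamma\subset T(K)\rtimes\SL(N)$ which acts freely on $T\times D^*$. Since $D_4$ contains no translations, $\Gamma$ is admissible with point group $D_4$, and $\cX$ is birational to $\cX_\Gamma$.

The point group of a torsion free crystallographic group in dimension three is cyclic or $\Z_2^2$ (\cite[Section 3.5]{Wol}). Hence $\Gamma$ has torsion and Theorem~\ref{flat} applies.
\end{proof}

\begin{remark}
In all our examples the orbifold $[\cM/\Gamma]$ is log smooth over $D$ and has trivial log canonical sheaf. They are therefore not counterexamples to a version of the conjecture in which the total space may be an orbifold and the components finite quotients of toric varieties.
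\end{remark}

\end{document}
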